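\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{The ``No Backreaction'' Results in the Presence of\\ Black Holes and Neutron Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Green and Wald on cosmological backreaction require the metric to be close to a background everywhere, so they exclude black holes and neutron stars. We allow arbitrarily strong fields inside any number of small, well separated world tubes, assuming there only the dominant energy condition and the existence of regular slices. We prove that the effective stress-energy tensor is a positive superposition of null dust and of dust that moves with the tubes. Its density and mean pressure therefore satisfy $0\le P\le\rho/3$, and it cannot mimic dark energy. Both bounds are attained.
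\end{abstract}

\section{Introduction}

Green and Wald \cite{GW11,GW16}, building on work of Burnett \cite{Burnett}, studied families of spacetimes whose metrics converge uniformly to a background $g^{(0)}_{ab}$ while their first derivatives stay bounded. They proved that if the matter satisfies the weak energy condition, then the effective stress-energy tensor $t^{(0)}_{ab}$ produced by the small scale structure is traceless and satisfies the weak energy condition. In vacuum and in generalized wave coordinates, Huneau and Luk \cite{HL} have since identified $t^{(0)}_{ab}$ with a massless Vlasov field. Mondino, Ryborz and S\"amann \cite{MRS} have shown that the strong energy condition survives uniform limits of uniformly globally hyperbolic metrics, with no bound on derivatives.

All of these results assume uniform convergence. As noted in \cite{GW16}, the metric is not close to the background near black holes and neutron stars. The small volume of these regions is no reason to ignore them, since compact objects may carry a finite fraction of the mass of the universe, and the nonlinear terms in Einstein's equation are of leading order there. Korzy\'nski \cite{Korz} controlled the continuum limit of time-symmetric data with many black holes, but initial data do not determine the effective pressure, which is the quantity at issue for dark energy. Baumann et al.\ \cite{BNSZ} argued that virialized systems contribute no pressure, and Gralla and Wald \cite{Gralla} showed that a single small body acts as a point particle under smooth scaling assumptions. Our purpose is to determine the form of the full tensor $t^{(0)}_{ab}$ when an unlimited number of strong field objects coexist with inhomogeneous matter and gravitational radiation.

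Our statements are local. Let $U\subset\mathbb R^4$ be a coordinate domain with coordinates $(t,x^j)$, carrying a smooth metric $g^{(0)}_{ab}$ for which the slices of constant $t$ are spacelike. Indices $j,l$ are spatial. Norms and integrals refer to the coordinates unless otherwise stated, and bounds are required only on compact subsets of $U$. The $n$th member of our family of spacetimes has finitely many \emph{cores},
\begin{equation}
\{t\in I_i,\ |x-z_i(t)|\le r_i\},
\end{equation}
where $I_i$ is a time interval and $z_i$ is a smooth curve. We write $v_i^a=(1,\dot z_i)$, and we usually suppress the label $n$. Outside the cores the metric is $g_{ab}=g^{(0)}_{ab}+\gamma_{ab}$. It is convenient to take $g_{ab}$ to be smooth on all of $U$, but its values in the cores are a fictitious filling that obeys no field equation. The physical spacetime is obtained by replacing this filling with the true interiors, which need not even have the topology of a ball.

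We assume that there are numbers $\ell_n\to\infty$, with $\ell_n\max_i r_i\to0$, such that the following conditions hold.

\begin{enumerate}
\item[(i)] Outside the cores, $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$, and $T_{ab}$ satisfies the weak energy condition. Within distance $\ell_nr_i$ of the $i$th core, it satisfies the dominant energy condition.

\item[(ii)] $\gamma_{ab}\to0$ uniformly.

\item[(iii)] The functions $|\partial_c\gamma_{ab}|^2$ are uniformly integrable. This holds if $\partial_c\gamma_{ab}$ is bounded, or merely bounded in $L^p$ for some $p>2$.

\item[(iv)] The tubes $\{t\in I_i,\ |x-z_i(t)|<\ell_nr_i\}$ are disjoint. The vectors $v_i^a$ are causal for $g^{(0)}_{ab}$, and $|\ddot z_i|\le C$. If some cores begin or end inside $U$, then $\sum r_i^2\le C$, where the sum is over those cores only.

\item[(v)] For each $t\in I_i$, the initial data $(h,k)$ induced on the shell $r_i<|x-z_i(t)|<2r_i$ extend inward to a smooth, compact, orientable initial data set with $\varrho\ge|J|$. Its inner boundary, if any, is trapped.
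\end{enumerate}

\noindent Here $2\varrho=R(h)+(\tr k)^2-|k|^2$ and $J=\operatorname{div}(k-(\tr k)h)$. ``Trapped'' means that on each component either the future or the past outward null expansion is everywhere nonpositive.

Condition (iv) says that the objects are small compared with their separations. Cores are allowed to begin and end, so that objects may form, or be regrouped into a single core during a close encounter. Condition (v) holds if $\Lambda\ge0$, the matter in the core obeys the dominant energy condition, and the slices continue regularly through the core or down to apparent horizons. It is our only assumption about the true interior. We impose no bound on the metric or curvature there, no stationarity and no equation of state. A core may contain a star, a black hole, or a whole system of them.

Matter that concentrates at a core should be counted as part of that object. Fix a smooth nonincreasing function $\chi_0$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $K=1,2,4,\dots$, put
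\begin{equation}
\chi^K_i=\chi_0\!\left(\frac{|x-z_i(t)|}{Kr_i}\right)\quad (t\in I_i),\qquad \chi^K=\sum_i\chi_i^K ,
\end{equation}
with $\chi_i^K=0$ at other times. We define the averaged stress-energy of the diffuse matter, and the effective stress-energy, by
\begin{equation}
T^{(0)}_{ab}=\lim_{K\to\infty}\ \wlim_{n\to\infty}\,(1-\chi^K)T_{ab},\qquad
8\pi t^{(0)}_{ab}=G^{(0)}_{ab}+\Lambda g^{(0)}_{ab}-8\pi T^{(0)}_{ab}.
\label{defs}
\end{equation}
When there are no cores, these are the definitions of Green and Wald.

\begin{theorem}
Assume (i)--(v). Along a subsequence the limits in eq.~\eqref{defs} exist, and at almost every point $X\in U$ we have
\begin{equation}
t^{(0)ab}=\int\xi^a\xi^b\,d\mu_X(\xi)+\int v^av^b\,d\nu_X(v).
\label{main}
\end{equation}
Here $\mu_X$ is a finite nonnegative measure on the null vectors with $\xi^0=1$. The measure $\nu_X$ is finite and nonnegative, and is carried by those causal vectors that are limits of core velocities $v_i^a$ at points converging to $X$.
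\end{theorem}

Our strategy is to write Einstein's equation as an exact conservation law, so that the contribution of a core can be read off from the field around it. We show that its energy is nonnegative and that its stress is that of a point particle. The errors in both statements are controlled by integrals of $1+|\partial g|^2$ over a set of vanishing volume. This is what allows us to sum over arbitrarily many objects with no assumed bound on their masses. Finally, we evaluate the contribution of the field between the cores.

The first step adapts Witten's proof of the positive energy theorem \cite{Witten,GHHP}. It borrows from Shi and Tam \cite{ST} the idea of attaching an exterior to a compact region, and from Lee and LeFloch \cite{LeeLeF} the use of Witten's identity in weak form. The second step is a version of the classical virial argument. The last uses the microlocal defect measures of Tartar and G\'erard \cite{Tartar,Gerard}, which were applied to backreaction by Huneau and Luk (see \cite{HL}).

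\section{Determination of the Effective Stress-Energy of Objects and Waves}

Let $q=1+|\partial g|$. Constants $C$ are independent of $n$, $i$ and $K$. We take $n$ large for each fixed $K$, and we ignore cores near the edge of $U$.

\subsection{Einstein's equation as a conservation law}

Let $|g|=|\det g_{ab}|$ and $\mathfrak g^{ab}=|g|^{1/2}g^{ab}$, and define
\begin{equation}
H^{acbd}=\mathfrak g^{ab}\mathfrak g^{cd}-\mathfrak g^{ad}\mathfrak g^{cb},\qquad
F^{abc}=\partial_dH^{acbd},\qquad \Theta^{ab}=\partial_cF^{abc}.
\end{equation}
For every metric one has the Landau--Lifshitz identity \cite[\S96]{LL},
\begin{equation}
\Theta^{ab}=2|g|G^{ab}+Q^{ab},
\end{equation}
where $Q^{ab}$, which is $16\pi|g|$ times the pseudotensor, is a quadratic form in $\partial\mathfrak g$ with coefficients depending smoothly on $g_{ab}$. The symmetries of $H^{acbd}$ give
\begin{equation}
\Theta^{ab}=\Theta^{ba},\qquad \partial_a\Theta^{ab}=0,\qquad F^{0b0}=0
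\end{equation}
on all of $U$, including the filled cores. Since $H^{0j0l}=-(\det h)h^{jl}$, we also have
\begin{equation}
\Theta^{00}=\partial_jV^j,\qquad V^j=-\partial_l\big((\det h)\,h^{jl}\big).
\end{equation}
Put $\tau^{ab}=16\pi|g|T^{ab}$ and $W^{ab}=Q^{ab}-2\Lambda|g|g^{ab}$. Then $|F|\le Cq$ and $|W|\le Cq^2$ everywhere. Outside the cores, Einstein's equation reads
\begin{equation}
\Theta^{ab}=\tau^{ab}+W^{ab}.
\label{ee}
\end{equation}
By (i), $\tau^{00}\ge0$, and near the cores $|\tau^{ab}|\le C\tau^{00}$.

\subsection{The energy of a core}

The flux of $V^j$ through a sphere need not be positive, and we control no second derivatives of the metric. The following estimate shows that the flux can be negative only at second order in the first derivatives.

\begin{lemma}
Let $(N,h,k)$ be a smooth, compact, connected, orientable three-dimensional initial data set with $\varrho\ge|J|$. Suppose that one boundary component $S$ is the sphere $|y|=s$ in a chart in which $N$ lies on the side $|y|\le s$, and that all other components are trapped. Suppose that the data extend smoothly across $S$, and that near $S$ the eigenvalues of $h_{jl}$ lie in $[c^{-1},c]$. Then
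\begin{equation}
\mathcal E\equiv\oint_SV^j\,dS_j\ \ge\ -C\,s\oint_S\big(|\partial h|^2+|k|^2\big)\,dS,
\label{mass}
\end{equation}
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. Let $\epsilon^2$ denote the integral on the right side. Since $|\mathcal E|\le C\epsilon$, we need only treat $0<\epsilon\le\epsilon_0$, where $\epsilon_0$ is a small number depending on $c$.

We first attach the exterior $\Omega=\{|y|\ge1\}$. Let $\bar h$ be the mean of $h_{jl}$ over $S$, and let $h'$ be the componentwise harmonic extension of $h|_S$ to the Euclidean unit ball. This extension maps $H^1(S)$ to $H^{3/2}\subset W^{1,3}$, so $\|h'-\bar h\|_{W^{1,3}}\le C\epsilon$. On $\Omega$ define
\[
h''(y)=\chi_0(|y|)\,h'(y/|y|^2)+\big(1-\chi_0(|y|)\big)\bar h .
\]
To make the junction smooth, let $\eta$ be a cutoff equal to $1$ near $S$ and supported in $|y|<1+\delta$, with $|\partial\eta|\le C/\delta$. On $\Omega$ use the data $\eta h+(1-\eta)h''$ and $\eta k$. In the layer we have $h-h''=O(\delta)$, so the layer's contribution to the $L^3$ norms of $\partial h$ and $k$ vanishes as $\delta\to0$. For small $\delta$ we obtain smooth data on $N\cup\Omega$, again called $(h,k)$, which equal $(\bar h,0)$ for $|y|\ge2$ and satisfy
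\begin{equation}
\|\alpha\|_{L^3(\Omega)}\le C\epsilon,\qquad \alpha\equiv|\partial h|+|k|.
\end{equation}
The eigenvalue bounds persist by the maximum principle and convexity. The energy condition may fail in $\Omega$.

An orientable $3$-manifold is spin. Let $\hat\nabla$ be the Witten connection on Dirac spinors and $\mathcal D$ the associated Dirac operator. On each trapped component impose the chiral condition $e_0\cdot e_\perp\cdot\psi=\pm\psi$, where $e_\perp$ is the unit normal and the sign corresponds to future or past trapping. This condition is elliptic and self-adjoint, and it gives the boundary term in Witten's identity a favorable sign \cite{GHHP,CB}. Thus, if $\psi$ obeys it and is constant near infinity,
\begin{equation}
\int|\mathcal D\psi|^2\ge\int|\hat\nabla\psi|^2+\frac12\int\big(\varrho|\psi|^2+J_j\,\mathsf j^j(\psi)\big),
\label{witten}
\end{equation}
where these integrals use the volume element of $h$. The current $\mathsf j(\psi)$ is quadratic in $\psi$, satisfies $|\mathsf j|\le|\psi|^2$, and vanishes when $e_0\cdot\psi=\psi$. The part of the last integral over $N$ is nonnegative, and we discard it.

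On $\Omega$, use the orthonormal frame $h^{-1/2}\partial_y$, in which $\hat\nabla=\partial+O(\alpha)$. Write $\psi=\psi_0+\varphi$ there, with $\psi_0$ constant, $e_0\cdot\psi_0=\psi_0$, and $\varphi$ vanishing near infinity. Put $Y=\|\partial\varphi\|_{L^2(\Omega)}$. The Sobolev and trace inequalities give
\[
\|\varphi\|_{L^6(\Omega)}+\|\varphi\|_{L^4(S)}\le CY .
\]
By H\"older's inequality,
\begin{equation}
\int_\Omega\alpha^2|\psi|^2\le C\epsilon^2(|\psi_0|+Y)^2,\qquad
\int_\Omega\alpha|\psi||\partial\psi|\le C\epsilon(|\psi_0|+Y)Y.
\label{holder}
\end{equation}
The constraints have the form
\[
2\varrho\sqrt{\det h}=(\det h)^{-1/2}\partial_jV^j+O(\alpha^2),\qquad
J_j\sqrt{\det h}=\partial_l\Pi^l{}_j+O(\alpha^2),
\]
with $|\Pi|\le C|k|$. We insert these in the integral over $\Omega$ in eq.~\eqref{witten} and integrate by parts. The bulk terms are bounded by eq.~\eqref{holder}. In the terms on $S$ we replace $\psi$ by $\psi_0$ and $h$ by $\bar h$, using $\|V\|_{L^2(S)}+\|\Pi\|_{L^2(S)}+\|h-\bar h\|_{L^2(S)}\le C\epsilon$. Since $\mathsf j(\psi_0)=0$, the result is
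\[
-\tfrac14(\det\bar h)^{-1/2}|\psi_0|^2\mathcal E+O\big(\epsilon^2|\psi_0|^2+\epsilon|\psi_0|Y+\epsilon Y^2\big).
\]
Also $\int_\Omega|\hat\nabla\psi|^2\ge2c_1Y^2-C\epsilon^2(|\psi_0|+Y)^2$, where $c_1>0$ depends only on $c$. If $\epsilon_0$ is small, it follows that
\begin{equation}
\int|\mathcal D\psi|^2\ge\int_N|\hat\nabla\psi|^2+c_1Y^2-|\psi_0|^2\Big(\tfrac14(\det\bar h)^{-1/2}\mathcal E+C\epsilon^2\Big).
\label{coercive}
\end{equation}

Let $\mathbb H$ be the completion of the compactly supported spinors obeying the boundary condition, in the norm $\|\psi\|_{H^1(N)}+\|\partial\psi\|_{L^2(\Omega)}$. A $\hat\nabla$-parallel spinor that vanishes on $S$ vanishes on $N$. By Rellich's theorem, therefore, eq.~\eqref{coercive} with $\psi_0=0$ shows that $\mathcal D:\mathbb H\to L^2$ is bounded below, with a constant that may depend on $N$. An element of $L^2$ orthogonal to the range is a weak solution of $\mathcal D\psi=0$ with the same boundary condition. By elliptic regularity \cite{CB} it belongs to $\mathbb H$, so it vanishes. Hence $\mathcal D$ is onto.

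We can thus solve $\mathcal D\psi=0$ with $|\psi_0|=1$, by adding an element of $\mathbb H$ to a spinor that vanishes on $N$ and equals $\psi_0$ near infinity. Eq.~\eqref{coercive} extends to this $\psi$ by density and gives $\mathcal E\ge-C\epsilon^2$.
\end{proof}

Now fix $K$ and a core, and drop their labels. Put $y=x-z(t)$. Let $B$ be the ball $|y|<2Kr$ and $A$ the shell $Kr<|y|<2Kr$. Define
\begin{equation}
S^{ab}(t)=\int\chi\,\Theta^{ab}\,d^3x,\qquad E=S^{00},\qquad m_A(t)=\int_A\tau^{00}\,d^3x .
\end{equation}
For $K=1$, an integration by parts gives $E=\int_r^{2r}(-\partial_s\chi)\,\mathcal E(s)\,ds$, where $\mathcal E(s)$ is the flux through $|y|=s$. This involves only the physical metric, so we may apply the Lemma to the true interior supplied by (v). Passing to a larger $K$ adds $\int(\chi^K-\chi^1)(\tau^{00}+W^{00})$, in which the matter term is nonnegative. Consequently, for every $K$,
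\begin{equation}
E\ge-C\int_Bq^2\,d^3x .
\label{Epos}
\end{equation}

\subsection{The stress of a core}

Consider the dipole moment
\begin{equation}
D^{jb}=\int y^j\chi\,\Theta^{0b}\,d^3x=-\int\partial_l(y^j\chi)\,F^{0bl}\,d^3x .
\end{equation}
Since $|y||\partial\chi|\le C$, we have $|D|\le C\int_Bq$. Conservation of $\Theta^{ab}$ gives
\begin{equation}
\dot D^{jb}=\int\partial_a(y^j\chi)\,\Theta^{ab}=S^{jb}-v^jS^{0b}+\int y^j(\partial_a\chi)\,\Theta^{ab}.
\end{equation}
The last integrand is supported in the shell, where eq.~\eqref{ee} holds, so that integral is $O(m_A+\int_Bq^2)$. Use this identity with $b=0$ to express $S^{0l}=S^{l0}$, and substitute the result into the identity with $b=l$. Write $v^j\dot D^{l0}=\frac{d}{dt}(v^jD^{l0})-\ddot z^jD^{l0}$ and recall that $\ddot z$ is bounded. We obtain
\begin{equation}
S^{ab}=Ev^av^b+\frac{d}{dt}\tilde D^{ab}+e^{ab},\qquad
|\tilde D|\le C\int_Bq,\qquad |e|\le C\Big(m_A+\int_Bq^2\Big),
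\label{virial}
\end{equation}
with $\tilde D^{00}=e^{00}=0$. Thus, apart from a time derivative and the error $e^{ab}$, the core has the stress-energy of a particle.

We shall need this statement in local form. Let $\sigma=1_B/|B|$, and put $f^{ab}=-F^{abc}\partial_c\chi$. Then
\[
\chi\Theta^{ab}=\partial_c(\chi F^{abc})+f^{ab},\qquad
\int f^{ab}\,d^3x=S^{ab}-\frac d{dt}\int\chi F^{ab0}\,d^3x .
\]
The function $f-\sigma\int f$ has zero mean on $B$. Solving a Neumann problem on $B$ and extending the gradient by zero, we can write it as the spatial divergence of a field supported in $\bar B$. By Poincar\'e's inequality, the $L^2$ norm of this field is at most $CKr\|f\|_{L^2(B)}\le C\|q\|_{L^2(B)}$.

The time derivatives are also divergences. For any function $\beta(t)$ we have $\dot\beta\sigma=\partial_c(\beta v^c\sigma)$. We apply this to $\beta=\tilde D^{ab}-\int\chi F^{ab0}$, for which $\|\beta\sigma\|_{L^2(B)}\le C\|q\|_{L^2(B)}$. Altogether, for $t$ in the interior of $I$,
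\begin{equation}
\chi\Theta^{ab}=(Ev^av^b+e^{ab})\,\sigma+\partial_cZ^{abc},\qquad
\int|Z|^2\,d^3x\le C\int_Bq^2\,d^3x,
\label{local}
\end{equation}
with $Z$ supported in $\bar B$. Moreover $Z^{000}=0$, so the $00$ component of this equation contains no time derivative and holds slice by slice.

\subsection{The sum over cores}

Keep $K$ fixed, and let $\chi=\chi^K$ now denote the sum over all cores. By (iv), the balls $B_i(t)$ sweep out a volume $O((K/\ell_n)^3)$ in any compact set. By (iii), the integral of $q^2$ over this volume tends to zero.

We write $a_n\approx b_n$ if $a_n-b_n$ is the sum of a sequence tending to zero in $L^1_{\rm loc}$ and the divergence of a sequence tending to zero in $L^2_{\rm loc}$. Put $E_i^+=\max(E_i,0)$. Eqs.~\eqref{ee}, \eqref{Epos} and \eqref{local} give
\begin{equation}
\Theta^{00}-W^{00}\approx(1-\chi)\tau^{00}+\sum_iE_i^+\sigma_i .
\label{energy}
\end{equation}
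The left side is bounded when tested against any fixed smooth function of compact support. Both terms on the right are nonnegative, so each is bounded in $L^1_{\rm loc}$. In particular, the total mass of the objects is automatically bounded.

For the other components we must deal with the ends of the cores. For each endpoint $X_*\in U$ of a curve $(t,z_i(t))$, consider the function $\chi_0(|X-X_*|/3Kr_i)$ of $X\in\mathbb R^4$. Let $\omega$ be the maximum of all these functions, or zero if there are none. Then $\omega=1$ near each initial or final ball $B_i$. By (iv),
\begin{equation}
\int|\partial\omega|^2\le CK^2\sum r_i^2\le CK^2,
\end{equation}
and the volume of the support of $\omega$ tends to zero. It follows that multiplication by $\omega$ preserves the relation $\approx$. It also follows from (iii) that
\[
\omega(\Theta-W)=\partial(\omega F)-F\,\partial\omega-\omega W\approx0 .
\]
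Multiplying eq.~\eqref{energy} by $\omega$ and using positivity, we see that $\omega(1-\chi)\tau^{00}$ and $\omega\sum E_i^+\sigma_i$ tend to zero in $L^1_{\rm loc}$. The dominant energy condition holds on the support of $\omega$ outside the cores, so the same is true of every component of $\omega(1-\chi)\tau^{ab}$.

We now multiply eq.~\eqref{local} by $1-\omega$, which makes it valid for all times, and sum over $i$. The factor $1-\omega$ can then be dropped from the main terms, by what we have just shown. The result is
\begin{equation}
\Theta^{ab}-W^{ab}\approx(1-\chi)\tau^{ab}+\sum_iE_i^+v_i^av_i^b\sigma_i+\mathcal R^{ab},\qquad
|\mathcal R|\le C\sum_im_{A_i}\sigma_i .
\label{full}
\end{equation}

For $K\ge2$, the union of the shells satisfies
\begin{equation}
1_{\cup A_i}\le\chi^{2K}-\chi^{K/2}\le1-\chi^1 .
\label{shell}
\end{equation}
Hence eq.~\eqref{energy} for $K=1$ bounds $\mathcal R$ in $L^1_{\rm loc}$. Next, contract eq.~\eqref{full} with $w_aw_b$, where $w_a$ is a constant covector that is timelike on a small open set. The weak energy condition then bounds $(1-\chi)\tau^{ab}w_aw_b$ in $L^1_{\rm loc}$ on that set. Such products $w_aw_b$ span the symmetric tensors. Thus \emph{every term on the right side of eq.~\eqref{full} is bounded in $L^1_{\rm loc}$}.

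\subsection{The field between the cores}

We claim that $\Theta^{ab}$ is precompact in $H^{-1}_{\rm loc}$. The argument is that of Murat \cite{Murat}. For $\phi\in C_c^\infty(U)$, put $\Phi_n=(1-\Delta)^{-1/2}(\phi\Theta)$, where $\Delta$ is the Laplacian of $\mathbb R^4$.

By eq.~\eqref{full}, up to a term tending to zero in $L^2$, $\Phi_n$ is the convolution of a fixed $L^1$ kernel with a sequence bounded in $L^1$ and of fixed compact support. So $\Phi_n$ is precompact in $L^1_{\rm loc}$. On the other hand, $\Theta=\partial F$, and by (iii) we can split $F$ into a bounded part and a part that is as small as we like in $L^2$, uniformly in $n$. The operators $(1-\Delta)^{-1/2}$ and $(1-\Delta)^{-1/2}\partial$ are bounded on $L^2$ and $L^4$, so $|\Phi_n|^2$ is uniformly integrable. Since the kernel decays exponentially, Vitali's theorem shows that $\Phi_n$ is precompact in $L^2$, as claimed.

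Let $u^{ab}=\mathfrak g^{ab}-\mathfrak g^{(0)ab}$. It tends to zero uniformly and weakly in $H^1_{\rm loc}$. Since $H^{acbd}$ is quadratic in $\mathfrak g$, the claim implies that
\begin{equation}
\partial_c\Big(\frac{\partial H^{acbd}}{\partial\mathfrak g^{ef}}(\mathfrak g^{(0)})\,\partial_du^{ef}\Big)\to0\quad\text{in }H^{-1}_{\rm loc}.
\label{lin}
\end{equation}

We use the following theorem \cite{Tartar,Gerard}. Suppose that $u^A\to0$ weakly in $H^1_{\rm loc}$. Along a subsequence, there are a nonnegative measure $\lambda$ on $U\times S^3$ and nonnegative Hermitian matrices $M^{AB}(X,\xi)$ such that
\[
\wlim\,\partial_cu^A\partial_du^B=\int_{S^3}\xi_c\xi_dM^{AB}\,d\lambda .
\]
If in addition $\partial_c(L_A^{cd}\partial_du^A)\to0$ in $H^{-1}_{\rm loc}$, with $L$ continuous, then $L_A^{cd}\xi_c\xi_dM^{AB}=0$ almost everywhere with respect to $\lambda$.

Applied to eq.~\eqref{lin}, this shows that the real part of $M$ is a sum of terms $p\otimes p$, where each real symmetric tensor $p^{ab}$ satisfies
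\begin{equation}
\xi^2p^{ab}+(\xi\cdot w)g^{ab}-2\xi^{(a}w^{b)}=0,\qquad w^a\equiv p^{ab}\xi_b .
\label{kernel}
\end{equation}
Here and in the next paragraph the metric is $g^{(0)}_{ab}$. We need only evaluate $Q^{ab}$ on $\partial_c\mathfrak g^{ab}=\xi_cp^{ab}$. The explicit formula for the pseudotensor \cite[eq.~(96.9)]{LL} gives
\begin{equation}
\begin{split}
Q^{ab}={}&(\xi\cdot w)p^{ab}-w^aw^b+\tfrac12w^2g^{ab}-2\xi^{(a}p^{b)c}w_c+\xi^2p^{ac}p^b{}_c\\
&+\tfrac18\big(2\xi^a\xi^b-\xi^2g^{ab}\big)\big(2p^{cd}p_{cd}-(\tr p)^2\big).
\end{split}
\label{Q}
\end{equation}

If $\xi^2\ne0$, write $w=\xi^2\zeta$ and $s=\xi\cdot\zeta$. Then eq.~\eqref{kernel} gives $p^{ab}=2\xi^{(a}\zeta^{b)}-sg^{ab}$, which is pure gauge. One finds
\begin{gather*}
p^{bc}w_c=\xi^2\zeta^2\xi^b,\qquad 2p^{cd}p_{cd}-(\tr p)^2=4\xi^2\zeta^2,\\
p^{ac}p^b{}_c=\zeta^2\xi^a\xi^b+\xi^2\zeta^a\zeta^b-2s\,\xi^{(a}\zeta^{b)}+s^2g^{ab},
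\end{gather*}
and all terms in eq.~\eqref{Q} cancel. If $\xi^2=0$, then eq.~\eqref{kernel} equates $(\xi\cdot w)g^{ab}$ to a tensor of rank at most two. This forces $\xi\cdot w=0$ and then $w=0$. So $p$ induces a tensor $\hat p$ on the Euclidean plane $\xi^\perp/\xi$, and
\[
Q^{ab}=\tfrac14\big(2|\hat p|^2-(\tr\hat p)^2\big)\xi^a\xi^b .
\]
The coefficient is nonnegative, because $\hat p$ is a symmetric $2\times2$ matrix.

The terms in $W$ that are linear in $\partial u$ tend weakly to zero. We conclude that
\begin{equation}
\wlim W^{ab}=W^{(0)ab}+\int\xi^a\xi^b\,d\mu ,
\label{waves}
\end{equation}
where $W^{(0)}$ is computed from $g^{(0)}_{ab}$. The measure $\mu$ is nonnegative and carried by the null directions, which we may normalize by $\xi^0=1$.

\subsection{The limit}

Choose a subsequence along which, for every $K$, the tensors $(1-\chi^K)\tau^{ab}$ converge weakly to measures $\tau_K^{ab}$. We also require that the measures $\sum_iE_i^+\sigma_i\otimes\delta_{v_i}$ on the space of positions and velocities converge to $\nu_K\ge0$, and that $\mathcal R$ converge to $\mathcal R_K$ for $K\ge2$. Since $\Theta\to\Theta^{(0)}$ as a distribution, eqs.~\eqref{full} and \eqref{waves} yield
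\begin{equation}
2|g^{(0)}|\big(G^{(0)ab}+\Lambda g^{(0)ab}\big)=\tau_K^{ab}+\int\xi^a\xi^b\,d\mu+\int v^av^b\,d\nu_K+\mathcal R_K^{ab}.
\label{limit}
\end{equation}

The measures $\tau_K^{00}$ are nonnegative and decrease with $K$, so they converge in total variation on compact sets. For $K'>K$, the dominant energy condition near the cores gives $|\tau_K-\tau_{K'}|\le C(\tau_K^{00}-\tau_{K'}^{00})$. Hence $\tau_K^{ab}$ converges, and its limit is $16\pi|g^{(0)}|T^{(0)ab}$. This proves that $T^{(0)}_{ab}$ exists.

Spreading the energy $m_{A_i}$ over the ball $B_i$ moves it by a distance that tends to zero, and so does not alter its weak limit. By eq.~\eqref{shell}, therefore,
\begin{equation}
|\mathcal R_K|\le C\big(\tau^{00}_{K/2}-\tau^{00}_{2K}\big)\to0\qquad(K\to\infty).
\end{equation}
It matters here that $C$ is independent of $K$.

In the $00$ component of eq.~\eqref{limit}, $\mathcal R_K$ is absent and all terms on the right are nonnegative. The projections of $\mu$ and $\nu_K$ to $U$ thus have densities bounded by the smooth left side. A subsequence of $\nu_K$ converges to a measure $\nu$ with the same bound. Like each $\nu_K$, it is supported on the closed set of limits of core positions and velocities, and these velocities are causal by (iv). Let $K\to\infty$ in eq.~\eqref{limit}, divide by $16\pi|g^{(0)}|$, and disintegrate $\mu$ and $\nu$ over $U$. This gives eq.~\eqref{main} and completes the proof of the Theorem.

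\section{Relationship to the Weak Field Formulation}

If there are no cores, conditions (iv) and (v) are empty, and (i)--(iii) follow from the assumptions of \cite{GW11}. Then $\nu_X=0$, and eq.~\eqref{main} shows that $t^{(0)}_{ab}$ is traceless and satisfies the weak energy condition. The Theorem therefore contains the results of Green and Wald. It also gives the dominant energy condition, which they conjectured in \cite{GW16}.

For cores without ends, the use of a filling is no restriction. Suppose that (ii) and (iii) hold only outside the cores. Interpolate across each shell $r_i<|y|<2r_i$ between $\gamma_{ab}$ and its mean over that shell, and then double $r_i$. By Poincar\'e's inequality, the integral of $|\partial\gamma|^2$ over the filled regions is bounded by a constant times its integral over the shells, which tends to zero.

To see how large a core should be, note that an object of mass $m$ produces a gradient of order $m/r^2$ at distance $r$. This is comparable to the inverse Hubble radius $1/R_H$ when $r\sim\sqrt{mR_H}$. For a solar mass, that radius is of order $10^{-2}\,$pc, which is small compared with typical distances between stars.

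We now show that the second term in eq.~\eqref{main} can be nonzero, using a smooth version of the Einstein--Straus model \cite{ES}. Let $\Lambda=0$, and let $g^{(0)}_{ab}$ be the flat dust universe with $a=t^{2/3}$, for $t$ near $1$. Take the $z_i$ to be the points of a comoving cubic lattice of spacing $4L$, where $L\to0$, and put $R=a|x-z_i|$. The marginally bound Lema\^itre--Tolman--Bondi dust solutions are
\begin{equation}
-dt^2+(dR-b\,dt)^2+R^2d\Omega^2,\qquad b=\sqrt{2M/R},\qquad \partial_tM+b\,\partial_RM=0,
\label{ltb}
\end{equation}
with density $\partial_RM/4\pi R^2$. The background corresponds to $M_0=2R^3/9t^2$.

Fix $0<m_*<2/9$. Choose a smooth nondecreasing function $M_*(1,R)$ that equals $m_*$ for $R\le1/2$ and $M_0$ for $R\ge1$. For $t$ near $1$, the method of characteristics gives a smooth solution $M_*$, nondecreasing in $R$, that equals $m_*$ for $R\le1/3$ and $M_0$ for $R\ge3/2$. Around each lattice point, use eq.~\eqref{ltb} with $M=L^3M_*(t,R/L)$. This agrees with the background for $R\ge3L/2$.

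For $R\le L/3$ we have the Schwarzschild metric of mass $m=m_*L^3$,
\begin{equation}
-f\,(dt+bf^{-1}dR)^2+f^{-1}dR^2+R^2d\Omega^2,\qquad f=1-2m/R .
\end{equation}
Multiply $bf^{-1}$ by a fixed smooth function of $R/L$ that vanishes for $R\le L/6$ and equals $1$ for $R\ge L/4$. This only changes the time coordinate. The slices are now static near the center and continue to the minimal sphere $R=2m$, so (v) holds.

For $R\ge L/6$, scaling gives $\gamma=O(L)$ and $\partial\gamma=O(1)$. For $m\ll R\le L/6$, we have $\gamma=O(R+m/R)$ and $\partial\gamma=O(1+m/R^2)$. Choose $r_i=L^{3/2}$ and $\ell=L^{-1/4}$, and fill each core by cutting $\gamma_{ab}$ off smoothly in $r_i/2<|y|<r_i$. Then (i)--(v) all hold, with bounded $\partial\gamma$. Each cell, of volume $(4La)^3$, contains dust whose mass falls short of the background value by exactly $m$. Hence
\begin{equation}
t^{(0)}_{ab}=\frac{m_*}{64a^3}\,(dt)_a(dt)_b .
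\end{equation}
Thus tracelessness fails once strong field objects are admitted. In this example the new term is just the mass of the black holes.

\section{Further Implications}

Each tensor $v^av^b$ with $v^a$ causal is positive semidefinite and has nonpositive trace. By eq.~\eqref{main}, $t^{(0)}_{ab}$ has the same properties, and it satisfies both the dominant and the strong energy conditions. Every observer measures nonnegative principal pressures, and the effective density $\rho$ and mean pressure $P$ obey
\begin{equation}
0\le P\le\rho/3 .
\end{equation}
The lower bound is attained by the example above, and the upper bound by the vacuum examples of \cite{Burnett,GW13}. If the cores move at speeds at most $v_*$ relative to a continuous field of observers, their own contribution satisfies $P\le v_*^2\rho/3$. This holds however relativistic their internal motions may be.

In particular, $t^{(0)}_{ab}$ cannot be a nonzero multiple of $g^{(0)}_{ab}$. For an FLRW background, with diffuse matter of density $\rho^{(0)}$ and mean pressure $P^{(0)}$, we have
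\begin{equation}
3\frac{\ddot a}{a}\le\Lambda-4\pi\big(\rho^{(0)}+3P^{(0)}\big)-4\pi\rho .
\end{equation}
Radiation and isolated compact objects can therefore only slow the expansion. No process inside the cores that respects (v) can change this, whether it involves binding energy, internal tension or horizons.

The Theorem fixes the algebraic form of $t^{(0)}_{ab}$. It does not give evolution equations for $\mu_X$ and $\nu_X$, since our hypotheses allow energy and momentum to be exchanged with the diffuse matter. It also assumes, as Green and Wald did, that the metric between the objects stays close to a smooth background. Finally, the separation condition (iv) excludes extended strong field structures such as strings and walls. Their tension is transmitted across any surrounding sphere, and the virial argument does not remove it.

\begin{thebibliography}{99}
\bibitem{GW11} S.~R. Green and R.~M. Wald, Phys. Rev. D \textbf{83}, 084020 (2011).
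\bibitem{GW16} S.~R. Green and R.~M. Wald, \emph{A simple, heuristic derivation of our ``no backreaction'' results}, arXiv:1601.06789.
\bibitem{Burnett} G.~A. Burnett, J. Math. Phys. \textbf{30}, 90 (1989).
\bibitem{HL} C. Huneau and J. Luk, \emph{Burnett's conjecture in generalized wave coordinates}, arXiv:2403.03470.
\bibitem{MRS} A. Mondino, V. Ryborz and C. S\"amann, \emph{Stability of synthetic timelike Ricci bounds under $C^0$-limits and applications to impulsive gravitational waves}, arXiv:2605.03172.
\bibitem{Korz} M. Korzy\'nski, \emph{Backreaction and continuum limit in a closed universe filled with black holes}, arXiv:1312.0494.
\bibitem{BNSZ} D. Baumann, A. Nicolis, L. Senatore and M. Zaldarriaga, JCAP \textbf{07}, 051 (2012).
\bibitem{Gralla} S.~E. Gralla and R.~M. Wald, Class. Quantum Grav. \textbf{25}, 205009 (2008).
\bibitem{Witten} E. Witten, Commun. Math. Phys. \textbf{80}, 381 (1981).
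\bibitem{GHHP} G.~W. Gibbons, S.~W. Hawking, G.~T. Horowitz and M.~J. Perry, Commun. Math. Phys. \textbf{88}, 295 (1983).
\bibitem{ST} Y. Shi and L.-F. Tam, J. Differential Geom. \textbf{62}, 79 (2002).
\bibitem{LeeLeF} D.~A. Lee and P.~G. LeFloch, Commun. Math. Phys. \textbf{339}, 99 (2015).
\bibitem{Tartar} L. Tartar, Proc. Roy. Soc. Edinburgh A \textbf{115}, 193 (1990).
\bibitem{Gerard} P. G\'erard, Comm. Partial Differential Equations \textbf{16}, 1761 (1991).
\bibitem{LL} L.~D. Landau and E.~M. Lifshitz, \emph{The Classical Theory of Fields}, 4th ed. (Pergamon, 1975).
\bibitem{CB} P.~T. Chru\'sciel and R. Bartnik, \emph{Boundary value problems for Dirac-type equations, with applications}, arXiv:math/0307278.
\bibitem{Murat} F. Murat, J. Math. Pures Appl. \textbf{60}, 309 (1981).
\bibitem{ES} A. Einstein and E.~G. Straus, Rev. Mod. Phys. \textbf{17}, 120 (1945).
\bibitem{GW13} S.~R. Green and R.~M. Wald, \emph{Examples of backreaction of small scale inhomogeneities in cosmology}, arXiv:1304.2318.
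\end{thebibliography}

\end{document}
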